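\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\title{Crossed centers of faithfully graded tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand\calc{\mathcal{C}}
\newcommand\caly{\mathcal{Y}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\one{\mathbf{1}}
\newcommand\rmz{\mathrm{Z}}
\newcommand\zc{\mathrm{Z}^G_\Gamma(\mathcal{C})}
\newcommand\ez{\widetilde{\mathcal{Z}}}

\begin{document}
\maketitle

\begin{abstract}
We prove that Oikawa's crossed center of a $(G,\Gamma)$-crossed tensor category is $(G \bowtie \Gamma, G \times \Gamma)$-braided as soon as the grading is faithful. No pivotal structure, condition on dimensions or finiteness is needed. When $G$ is finite, we identify the equivariantization of the crossed center with the Drinfeld center of Natale's crossed extension. Both results hold more generally for strongly graded monoidal categories, which need not be rigid.
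\end{abstract}

\tableofcontents

\section{Introduction}

Tensor categories describe symmetries that groups cannot describe, and \emph{braided} tensor categories connect these symmetries with conformal field theory and low-dimensional topology. A basic source of braidings is the Drinfeld center, which turns every monoidal category into a braided one without any hypothesis on duals or dimensions.

In the presence of a group $G$, the role of a braiding is played by a \emph{$G$-braiding} in the sense of Turaev \cite{Tur00}. Such structures underlie homotopy quantum field theories, and they give ordinary braidings after \emph{equivariantization}, that is, after taking categorical fixed points. Natale \cite{Nat16} extended this picture to a matched pair $(G,\Gamma)$ of groups. In her \emph{$(G,\Gamma)$-crossed} tensor categories, $\Gamma$ grades, and $G$ acts by functors that are monoidal only up to a twist depending on the degree. The equivariantization $\calc^G$ of such a category $\calc$ is a tensor category, called a \emph{crossed extension}, and it is braided if $\calc$ is $(G,\Gamma)$-braided.

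Several center constructions produce crossed braidings. For group actions, there is the equivariant center \cite{Bar13, BGM19}. For gradings, there is the graded center. It was treated for fusion categories in \cite{GNN09}, for finite tensor categories in \cite{GJS22}, and for \emph{non-singular} pivotal categories, in which every homogeneous component has an object of invertible dimension, in \cite{TV13}. A recent 2-categorical account of the finite semisimple case is given in \cite{Xu26}. Oikawa \cite{Oik24} unified the two constructions by introducing the \emph{crossed center} $\zc$. He showed that it is a $(G\bowtie\Gamma,G\times\Gamma)$-braided pivotal tensor category if $\calc$ is pivotal and non-singular \cite[Theorem 4.8]{Oik24}. His proof, like that of \cite{TV13}, divides by dimensions. This excludes natural categories, such as that of $\mathfrak{gl}(1|1)$-modules, where every object of nontrivial degree has dimension zero.

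In this article, we remove both hypotheses. We show that $\zc$ is a $(G\bowtie\Gamma,G\times\Gamma)$-braided tensor category for every \emph{faithfully graded} $(G,\Gamma)$-crossed tensor category $\calc$, over any field and for arbitrary groups, and that it is pivotal whenever $\calc$ is (Theorem \ref{theorem_main}). Faithfulness cannot be dropped. In fact, the braiding does not require duals: it suffices that $\calc$ is \emph{strongly graded} (Definition \ref{definition_strong}). Already for trivial $G$, this goes beyond the cases of the graded center listed above.

We also determine which braided category the crossed center refines. If $G$ is finite, we obtain a braided equivalence
\[
\zc^{G\bowtie\Gamma}\simeq \rmz(\calc^G),
\]
which can fail for infinite $G$. For fusion categories and trivial $G$, this is a theorem of \cite{GNN09}. For finite groups and finite tensor categories, Natale \cite{Nat18} proved that $\calc^G$ is Morita equivalent to a $G\bowtie\Gamma$-graded category. Together with \cite{GNN09}, her result presents $\rmz(\calc^G)$ as some $G\bowtie\Gamma$-equivariantization in the fusion case. Our equivalence involves the crossed center itself, and allows $\Gamma$ and $\calc$ to be infinite. Finally, we show that a change of the monoidal product makes $\zc$ a $G\bowtie\Gamma$-braided category in the sense of Turaev.

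Our method is to construct an \emph{extended crossed center}, which is braided for every crossed monoidal category, and then to compare it with $\zc$ by descent. Its objects are families indexed by $G\bowtie\Gamma$, on which the group acts by translation. This device is borrowed from the strictification arguments of \cite{Gal17, Oik24}, and the construction is close to the center of a group action on a 2-category \cite{BGM19}. The idea of obtaining the action of $\Gamma$ by representing module functors is due to \cite{GNN09}. We prove the required representability without finiteness or rigidity, on the model of strongly graded rings \cite{Dad80}.

The plan is the following. Section \ref{section_preliminaries} fixes the definitions. Section \ref{section_extended} constructs the extended crossed center. Section \ref{section_descent} proves the descent theorem, and Section \ref{section_equivariantization} computes the equivariantization. Section \ref{section_center} contains the main theorem and examples.

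\section{Preliminaries}
\label{section_preliminaries}

We follow the terminology of \cite{EGNO15} and the conventions of \cite{Oik24}. Thus, a \emph{tensor category} over a field $\Bbbk$ is a locally finite $\Bbbk$-linear abelian rigid monoidal category with a bilinear product and $\operatorname{End}(\one)=\Bbbk$. The product of objects is written by juxtaposition. An object $\lambda$ of a $\Gamma$-graded additive monoidal category $\calc=\bigoplus_{s\in\Gamma}\calc_s$ is regarded as the finitely supported family of its components $\lambda_s\in\calc_s$. We write $\partial\lambda=s$ if $\lambda\in\calc_s$. Structures are specified on homogeneous objects and extended additively. The grading is \emph{faithful} if $\calc_s\neq0$ for all $s$.

\begin{definition}
\label{definition_matched}
A \emph{matched pair} consists of groups $G$ and $\Gamma$, a left action $\rhd_1$ of $G$ on the set $\Gamma$ and a left action $\rhd_2$ of $\Gamma$ on the set $G$, both fixing the unit element, such that
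\[
g \rhd_1 (st) = ((t \rhd_2 g) \rhd_1 s)(g \rhd_1 t), \qquad
s \rhd_2 (gh) = ((h \rhd_1 s) \rhd_2 g)(s \rhd_2 h).
\]
A \emph{braiding} on it is a pair of homomorphisms $\phi,\psi:\Gamma\to G$ such that
\begin{gather*}
(\phi(s) \rhd_1 t) s = (\psi(t) \rhd_1 s)t, \\
(s \rhd_2 g) \phi(s) = \phi(g \rhd_1 s) g, \qquad (s \rhd_2 g) \psi(s) = \psi(g \rhd_1 s) g, \\
s \rhd_2 \phi(t) = \phi(\psi(s) \rhd_1 t), \qquad s \rhd_2 \psi(t) = \psi(\phi(s) \rhd_1 t).
\end{gather*}
\end{definition}

The \emph{Zappa--Sz\'ep product} $G\bowtie\Gamma$ contains $G$ and $\Gamma$ as subgroups. Each of its elements is uniquely of the form $gs$ with $g\in G$ and $s\in\Gamma$, and
\begin{equation}
\label{equation_zappa}
(s\rhd_2g)s=(g\rhd_1s)g.
\end{equation}

\begin{definition}
A \emph{strict $(G,\Gamma)$-crossed monoidal category} is a $\Gamma$-graded additive monoidal category $\calc$ with additive functors ${}^g(-):\calc_s\to\calc_{g\rhd_1s}$ such that, on homogeneous objects and their morphisms, the product is strictly associative and unital and
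\[
{}^e\lambda=\lambda,\qquad {}^g({}^h\lambda)={}^{gh}\lambda,\qquad {}^g\one=\one,\qquad {}^g(\lambda\mu)={}^{\partial\mu\rhd_2g}\lambda\,{}^g\mu .
\]
Given a braiding $(\phi,\psi)$ on $(G,\Gamma)$, a \emph{$(G,\Gamma)$-braiding} on $\calc$ is a natural isomorphism $\beta_{\lambda,\mu}:{}^{\phi(\partial\mu)}\lambda\,\mu\to{}^{\psi(\partial\lambda)}\mu\,\lambda$ such that
\begin{align}
{}^g\beta_{\lambda,\mu}&=\beta_{{}^g\lambda,{}^g\mu},\tag{B1}\\
\beta_{\lambda\mu,\nu}&=(\beta_{\lambda,{}^{\psi(\partial\mu)}\nu}\otimes\id)(\id\otimes\beta_{\mu,\nu}),\tag{B2}\\
\beta_{\lambda,\mu\nu}&=(\id\otimes\beta_{\lambda,\nu})(\beta_{{}^{\phi(\partial\nu)}\lambda,\mu}\otimes\id).\tag{B3}
\end{align}
\end{definition}

In a general crossed monoidal category, the equalities of objects are replaced by coherent isomorphisms, see \cite[Definition 4.1]{Nat16} and \cite[Definitions 2.5 and 2.8]{Oik24}. For a crossed tensor category, the action is required to be linear. We use the following result.

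\begin{theorem}[{\cite[Theorem 3.8 and Lemma 3.6]{Oik24}}]
\label{theorem_strict}
Every $(G,\Gamma)$-crossed monoidal category is equivalent, as a $(G,\Gamma)$-crossed monoidal category, to a strict one. A crossed structure can be transported along any additive monoidal equivalence, which then becomes a crossed equivalence.
\end{theorem}

The hypotheses and conclusions of our main theorem are invariant under crossed equivalences. Hence, from now on, $\calc$ denotes a strict $(G,\Gamma)$-crossed monoidal category.

If $\nu\in\calc_u$ has a left dual $\nu^\vee$, then ${}^{u\rhd_2g}(\nu^\vee)$ is a left dual of ${}^g\nu$ with evaluation ${}^g\ev_\nu$ \cite[Lemma 4.3]{Oik24}. In particular, $({}^g\nu)^{\vee\vee}={}^g(\nu^{\vee\vee})$. We call $\calc$ \emph{crossed pivotal} if it is rigid and has a pivotal structure $\delta$ with ${}^g\delta_\nu=\delta_{{}^g\nu}$.

Next, we recall the \emph{equivariantization} $\calc^G$ from \cite[Theorem 5.1 and Section 7]{Nat16}. Its objects are pairs $(\lambda,r^\lambda)$ of $\lambda\in\calc$ and isomorphisms $r^\lambda_g:{}^g\lambda\to\lambda$ with $r^\lambda_{gh}=r^\lambda_g\,{}^gr^\lambda_h$. Its morphisms are the morphisms of $\calc$ commuting with these isomorphisms. It is monoidal, with
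\begin{equation}
\label{equation_equivariant_product}
r_g^{\lambda\mu}=r^\lambda_{t\rhd_2g}\otimes r^\mu_g\quad\text{on }{}^g(\lambda\mu_t).
\end{equation}
A $(G,\Gamma)$-braiding $\beta$ induces the braiding $\sigma:\lambda\mu\to\mu\lambda$ on $\calc^G$ determined by
\begin{equation}
\label{equation_equivariant_braiding}
\sigma\,(r^\lambda_{\phi(t)}\otimes\id)=(r^\mu_{\psi(s)}\otimes\id)\beta_{\lambda_s,\mu_t}\quad\text{on }{}^{\phi(t)}\lambda_s\,\mu_t .
\end{equation}
These constructions do not need the groups to be finite. The equivariance of $\sigma$ comes from (B1), and the hexagon axioms come from (B2) and (B3).

\begin{definition}[{\cite[Definition 4.1 and Lemma 4.2]{Oik24}}]
The \emph{crossed center} $\zc$ is the following $G\times\Gamma$-graded monoidal category. An object of degree $(h,t)$ is a pair of $\lambda\in\calc_t$ and a natural isomorphism $\eta_\xi:\lambda\xi\to{}^h\xi\,\lambda$, for $\xi\in\calc_e$, with $\eta_{\xi'\xi}=(\id\otimes\eta_\xi)(\eta_{\xi'}\otimes\id)$. Morphisms between objects of the same degree are the morphisms of $\calc$ commuting with $\eta$. If $(\mu,\eta')$ has degree $(k,v)$, then $(\lambda,\eta)(\mu,\eta')$ is $\lambda\mu$ with the isomorphisms $(\eta_{{}^k\xi}\otimes\id)(\id\otimes\eta'_\xi)$.
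\end{definition}

Finally, we describe the braided matched pair of \cite[Section 4]{Oik24} in a convenient form. Put
\[
H\coloneqq G\bowtie\Gamma,\qquad K\coloneqq G\times\Gamma,\qquad \phi(h,t)\coloneqq t,\qquad\psi(h,t)\coloneqq h,
\]
so that $\phi,\psi:K\to H$ are homomorphisms.\footnote{The formula $\psi(h,t)=(h,t)$ printed in \cite{Oik24} should read $\psi(h,t)=(h,e)$, which is the one used in the proof there.} The map $a\mapsto|a|\coloneqq\psi(a)^{-1}\phi(a)$ is a bijection $K\to H$. For $x\in H$ and $a\in K$, there is a unique pair $(x\cdot a,\,a*x)\in K\times H$ with
\begin{equation}
\label{equation_pair}
\phi(x\cdot a)\,x=(a*x)\,\phi(a),\qquad \psi(x\cdot a)\,x=(a*x)\,\psi(a).
\end{equation}
Indeed, eliminating $a*x$ leaves the single condition $|x\cdot a|=x|a|x^{-1}$. Group products are evaluated before $\cdot$ and $*$ in our formulas.

\begin{lemma}
The maps $\cdot$ and $*$ make $(H,K)$ a matched pair with braiding $(\phi,\psi)$. In particular,
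\begin{equation}
\label{equation_matching}
x\cdot ab=((b*x)\cdot a)(x\cdot b),\qquad a*xy=((y\cdot a)*x)(a*y).
\end{equation}
For $g\in G$ and $s\in\Gamma$, we have
\begin{equation}
\label{equation_explicit}
\begin{aligned}
g\cdot(h,t)&=((t\rhd_2g)hg^{-1},\,g\rhd_1t),&\qquad (h,t)*g&=t\rhd_2g,\\
s\cdot(h,t)&=(s\rhd_2h,\,(h\rhd_1s)ts^{-1}),&\qquad (h,t)*s&=h\rhd_1s,
\end{aligned}
\end{equation}
so this is the braided matched pair of \cite{Oik24}.

\begin{proof}
The map $\cdot$ is an action because it corresponds to conjugation. By \eqref{equation_pair},
\begin{align*}
\phi\bigl(((b*x)\cdot a)(x\cdot b)\bigr)x&=(a*(b*x))\,\phi(ab),\\
\phi(xy\cdot a)\,xy&=((y\cdot a)*x)(a*y)\,\phi(a),
\end{align*}
and the same holds for $\psi$. Uniqueness in \eqref{equation_pair} gives \eqref{equation_matching} and $ab*x=a*(b*x)$. It also gives $x\cdot e=e$, $e*x=x$ and $a*e=e$. The pairs in \eqref{equation_explicit} satisfy \eqref{equation_pair} by \eqref{equation_zappa}.

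The second line of the axioms for a braiding in Definition \ref{definition_matched} is \eqref{equation_pair}. For $a=(h,t)$ and $b=(k,v)$, the formulas \eqref{equation_explicit} give
\[
(v\cdot a)b=((v\rhd_2h)k,(h\rhd_1v)t)=(h\cdot b)a,\qquad a*v=\phi(h\cdot b),\qquad a*k=\psi(t\cdot b),
\]
which are the remaining axioms.
\end{proof}
\end{lemma}

\section{Extended crossed center}
\label{section_extended}

In this section, we associate an $(H,K)$-braided monoidal category with $\calc$, under no further assumption. An object of it records a candidate for the whole $H$-orbit of an object of $\zc$.

\begin{definition}
For $a\in K$, an object $L$ of the category $\ez_a$ consists of objects $L_x\in\calc_{\phi(x\cdot a)}$ for $x\in H$ and isomorphisms
\[
c_{x,\nu}=c^L_{x,\nu}:L_{ux}\,\nu\to{}^{\psi(x\cdot a)}\nu\,L_x\qquad(x\in H,\ u\in\Gamma,\ \nu\in\calc_u),
\]
natural in $\nu$, such that
\begin{gather}
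c_{x,\nu'\nu}=(\id\otimes c_{x,\nu})(c_{ux,\nu'}\otimes\id),\tag{E1}\\
L_{gx}={}^gL_x,\qquad c_{gx,{}^g\nu}={}^gc_{x,\nu}\tag{E2}
\end{gather}
for all $g\in G$, $\nu\in\calc_u$ and homogeneous $\nu'$. A morphism $f:L\to M$ is a family $f_x:L_x\to M_x$ with
\[
f_{gx}={}^gf_x,\qquad c^M_{x,\nu}(f_{ux}\otimes\id)=(\id\otimes f_x)c^L_{x,\nu}.
\]
The \emph{extended crossed center} of $\calc$ is $\ez\coloneqq\bigoplus_{a\in K}\ez_a$.
\end{definition}

Let us check that the axioms make sense. Put $(h,t)=x\cdot a$. The two sides of (E1) have the same target because $\psi(ux\cdot a)=u\rhd_2h$. The morphism ${}^gc_{x,\nu}$ goes from $L_{(u\rhd_2g)ux}\,{}^g\nu$ to ${}^{(t\rhd_2g)h}\nu\,L_{gx}$. These are the source and target of $c_{gx,{}^g\nu}$, by \eqref{equation_zappa} and $(t\rhd_2g)h=\psi(gx\cdot a)g$. Note also that $c_{x,\one}=\id$, since it is an invertible idempotent.

\begin{lemma}
\label{lemma_restriction}
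A family $(L_s,c_{s,\nu})_{s\in\Gamma}$ as above that satisfies (E1) extends uniquely to an object of $\ez_a$. A family $(f_s)_{s\in\Gamma}$ commuting with the $c_{s,\nu}$ extends uniquely to a morphism. In particular, $\ez_a$ is additive.

\begin{proof}
We have to put $L_{gs}\coloneqq{}^gL_s$, $c_{gs,{}^g\nu}\coloneqq{}^gc_{s,\nu}$ and $f_{gs}\coloneqq{}^gf_s$, and then (E2) holds. Applying ${}^g(-)$ to (E1) at $s$ gives
\[
c_{gs,\,{}^{u\rhd_2g}\nu'\,{}^g\nu}=(\id\otimes c_{gs,{}^g\nu})(c_{(u\rhd_2g)us,\,{}^{u\rhd_2g}\nu'}\otimes\id).
\]
By \eqref{equation_zappa}, this is (E1) at $gs$ for the objects ${}^{u\rhd_2g}\nu'$ and ${}^g\nu$, which are arbitrary. In the same way, ${}^g(-)$ carries the condition on $f$ at $s$ to the condition at $gs$.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lemma_product}
The category $\ez$ is a $K$-graded strict monoidal category as follows. For $L\in\ez_a$, $M\in\ez_b$ and morphisms $f$ of $\ez_a$ and $f'$ of $\ez_b$, put
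\begin{gather*}
(LM)_x\coloneqq L_{b*x}M_x,\qquad (f\otimes f')_x\coloneqq f_{b*x}\otimes f'_x,\\
c^{LM}_{x,\nu}\coloneqq(c^L_{b*x,\,{}^{\psi(x\cdot b)}\nu}\otimes\id)(\id\otimes c^M_{x,\nu}).
\end{gather*}
The unit is the constant family $\one$ with $c=\id$.

\begin{proof}
Put $(k,v)=x\cdot b$ and $x'=b*x$. By \eqref{equation_matching} and \eqref{equation_explicit},
\[
x\cdot ab=(x'\cdot a)(k,v),\qquad b*ux=(k\rhd_1u)x',\qquad b*gx=(v\rhd_2g)x' .
\]
The first two equalities show that $(LM)_x$ has the required degree and that $c^{LM}_{x,\nu}$ has the required source and target. By (E1) for $L$ and $M$,
\[
c^{LM}_{x,\nu'\nu}=(\id\otimes c^L_{x',{}^k\nu}\otimes\id)(c^L_{b*ux,\,{}^{u\rhd_2k}\nu'}\otimes\id)(\id\otimes c^M_{x,\nu})(\id\otimes c^M_{ux,\nu'}\otimes\id).
\]
The two middle morphisms act on disjoint factors. Interchanging them gives (E1) for $LM$, since $u\rhd_2k=\psi(ux\cdot b)$. Next, ${}^g(L_{x'}M_x)=L_{(v\rhd_2g)x'}M_{gx}=(LM)_{gx}$ and
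\[
{}^gc^{LM}_{x,\nu}=(c^L_{b*gx,\,{}^{(v\rhd_2g)k}\nu}\otimes\id)(\id\otimes c^M_{gx,{}^g\nu})=c^{LM}_{gx,{}^g\nu},
\]
since $(v\rhd_2g)k=\psi(gx\cdot b)g$. Thus, $LM\in\ez_{ab}$. The family $f\otimes f'$ satisfies $(f\otimes f')_{gx}={}^g(f\otimes f')_x$ for the same reason, and it commutes with each of the two factors of $c^{LM}$.

For $N\in\ez_d$, both $(LM)N$ and $L(MN)$ have the components $L_{bd*x}M_{d*x}N_x$, and likewise for morphisms. Since $\psi((d*x)\cdot b)\psi(x\cdot d)=\psi(x\cdot bd)$, both have the isomorphisms
\[
(c^L_{bd*x,\,{}^{\psi(x\cdot bd)}\nu}\otimes\id)(\id\otimes c^M_{d*x,\,{}^{\psi(x\cdot d)}\nu}\otimes\id)(\id\otimes c^N_{x,\nu}).
\]
The unit laws follow from $e*x=x$ and $x\cdot e=e$.
\end{proof}
\end{lemma}

We now add the action and the braiding.

\begin{theorem}
\label{theorem_extended}
For every $\calc$, the category $\ez$ is a strict $(H,K)$-braided monoidal category, with
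\[
({}^yL)_x\coloneqq L_{xy},\qquad c^{{}^yL}_{x,\nu}\coloneqq c^L_{xy,\nu},\qquad({}^yf)_x\coloneqq f_{xy},\qquad(\beta_{L,M})_x\coloneqq c^L_{x,M_x}.
\]

\begin{proof}
Let $L,M,N$ have degrees $a,b,d$. The axioms (E1) and (E2) only involve left multiplication on the index. Hence, the formulas define a strict action of $H$ with ${}^yL\in\ez_{y\cdot a}$ and ${}^y\one=\one$. By \eqref{equation_matching},
\[
({}^{b*y}L\,{}^yM)_x=L_{((y\cdot b)*x)(b*y)}M_{xy}=L_{b*xy}M_{xy}=({}^y(LM))_x .
\]
The same equality of indices applies to $c$ and to morphisms. Thus, $\ez$ is $(H,K)$-crossed.

Put $P\coloneqq{}^{\phi(b)}L\,M$ and $Q\coloneqq{}^{\psi(a)}M\,L$, and write $(h,t)=x\cdot a$ and $(k,v)=x\cdot b$. By \eqref{equation_pair} and (E2),
\begin{align*}
P_x&=L_{vx}M_x,& c^P_{x,\nu}&=(c^L_{vx,{}^k\nu}\otimes\id)(\id\otimes c^M_{x,\nu}),\\
Q_x&={}^hM_x\,L_x,& c^Q_{x,\nu}&=({}^hc^M_{x,\nu}\otimes\id)(\id\otimes c^L_{x,\nu}).
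\end{align*}
So $c^L_{x,M_x}$ is an isomorphism $P_x\to Q_x$, and ${}^gc^L_{x,M_x}=c^L_{gx,M_{gx}}$ by (E2). For $\nu\in\calc_u$, we use (E1), the naturality of $c^L$, and (E1) again to get
\begin{align*}
c^Q_{x,\nu}(c^L_{ux,M_{ux}}\otimes\id)&=({}^hc^M_{x,\nu}\otimes\id)\,c^L_{x,M_{ux}\nu}\\
&=c^L_{x,\,{}^k\nu M_x}(\id\otimes c^M_{x,\nu})=(\id\otimes c^L_{x,M_x})\,c^P_{x,\nu}.
\end{align*}
Therefore, $\beta_{L,M}:P\to Q$ is an isomorphism of $\ez$. It is natural in $L$ by the definition of morphisms, and in $M$ by the naturality of $c^L$.

We compare the components at $x$ of the three axioms. Both sides of (B1) for $y\in H$ give $c^L_{xy,M_{xy}}$. Since $({}^{\psi(b)}N)_{b*x}=N_{kx}={}^kN_x$, axiom (B2) reads
\[
c^{LM}_{x,N_x}=(c^L_{b*x,\,{}^kN_x}\otimes\id)(\id\otimes c^M_{x,N_x}),
\]
which is the definition of $c^{LM}$. Since $(d*x)\phi(d)=\phi(x\cdot d)x$, axiom (B3) reads
\[
c^L_{x,M_{d*x}N_x}=(\id\otimes c^L_{x,N_x})(c^L_{\phi(x\cdot d)x,\,M_{d*x}}\otimes\id),
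\]
which is (E1).
\end{proof}
\end{theorem}

The twist in the action can be absorbed into the product. The following is a categorical analogue of the second group law that Lu, Yan and Zhu \cite{LYZ00} attach to a braiding operator on a group.

\begin{proposition}
\label{proposition_turaev}
For $M\in\ez_b$, put $L\odot M\coloneqq{}^{\psi(b)}L\,M$, and similarly for morphisms. Give $\ez_a$ the degree $|a|\in H$. Then, $(\ez,\odot)$ is an $H$-braided monoidal category in the sense of Turaev.

\begin{proof}
Let $L,M,N$ have degrees $a,b,d$ in $K$. The product is $H$-graded because
\[
|(\psi(b)\cdot a)b|=\psi(b)^{-1}\,|\psi(b)\cdot a|\,\phi(b)=|a||b|.
\]
The group $H$ acts on degrees by conjugation, and ${}^x(L\odot M)={}^xL\odot{}^xM$ by \eqref{equation_pair}. Hence,
\[
(L\odot M)\odot N={}^{\psi(\psi(d)\cdot b)\psi(d)}L\;{}^{\psi(d)}M\;N=L\odot(M\odot N),
\]
and $\one$ is a unit. We may view $\beta_{L,M}$ as a morphism ${}^{|b|}L\odot M\to M\odot L$. Apply (B2) to $({}^{\psi(b)}L,M,N)$ and (B3) to $(L,{}^{\psi(d)}M,N)$. Using (B1), we obtain
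\begin{align*}
\beta_{L\odot M,N}&=(\beta_{L,N}\odot\id)(\id\odot\beta_{M,N}),\\
\beta_{L,M\odot N}&=(\id\odot\beta_{L,N})(\beta_{{}^{|d|}L,M}\odot\id).
\end{align*}
The inverses of these equalities and of (B1) are Turaev's axioms for the isomorphisms $\beta_{L,M}^{-1}:M\odot L\to{}^{|b|}L\odot M$.
\end{proof}
\end{proposition}

\section{Descent theorem for strongly graded monoidal categories}
\label{section_descent}

In this section, we compare $\ez$ with the crossed center. Since $b*e=e$, the formulas of Lemma \ref{lemma_product} show that
\[
E:\ez\to\zc,\qquad L\mapsto(L_e,\{c^L_{e,\xi}\}_{\xi\in\calc_e})
\]
is a $K$-graded strict monoidal functor. We prove that it is an equivalence under the following condition.

\begin{definition}
\label{definition_strong}
We say that $\calc$ is \emph{strongly graded} if one can choose, for each $u\in\Gamma$, objects $\zeta\in\calc_u$ and $\bar\zeta\in\calc_{u^{-1}}$ and a morphism $\epsilon:\zeta\bar\zeta\to\one$ so that one of the following holds.
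\begin{enumerate}
\item[(a)] The category $\calc$ is abelian, its product is right exact in each variable, and every $\epsilon$ is an epimorphism.
\item[(b)] Idempotents split in $\calc$, and every $\epsilon$ has a section $\iota:\one\to\zeta\bar\zeta$.
\end{enumerate}
\end{definition}

\begin{example}
\label{example_faithful}
A faithfully graded tensor category satisfies (a). Indeed, take a nonzero $\zeta\in\calc_u$ and its right dual $\bar\zeta$. The evaluation $\zeta\bar\zeta\to\one$ is nonzero by the conjugate equations. It is an epimorphism because $\one$ is simple, by \cite[Theorem 4.3.8]{EGNO15}, whose proof works over any field. The non-singular pivotal categories of \cite{TV13} satisfy (b), where $\iota$ is a coevaluation divided by a dimension.
\end{example}

Suppose that $\calc$ is strongly graded. By a \emph{module functor} on $\calc_u$, we mean an additive functor $F:\calc_u\to\calc_w$, for some $w\in\Gamma$, with natural isomorphisms $m_{\nu,\xi}:F(\nu)\xi\to F(\nu\xi)$ for $\xi\in\calc_e$ such that $m_{\nu,\xi\xi'}=m_{\nu\xi,\xi'}(m_{\nu,\xi}\otimes\id)$. In case (a), we also require $F$ to be right exact. A \emph{module transformation} is a natural transformation commuting with $m$. For example, $\lambda\otimes-$ is a module functor with $m=\id$ for each $\lambda\in\calc_{wu^{-1}}$.

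The next lemma replaces the division by dimensions.

\begin{lemma}
\label{lemma_descent}
Let $\calc$ be strongly graded and let $u,w\in\Gamma$.
\begin{enumerate}
\item Every module transformation $\tau:\lambda\otimes-\to\lambda'\otimes-$ on $\calc_u$ equals $f\otimes\id$ for a unique $f:\lambda\to\lambda'$.
\item Every module functor $F:\calc_u\to\calc_w$ is isomorphic, as a module functor, to $\lambda\otimes-$ for some $\lambda\in\calc_{wu^{-1}}$.
\end{enumerate}

\begin{proof}
Put $\pi\coloneqq\zeta\bar\zeta$ and $\Delta\coloneqq\epsilon\otimes\id_\pi-\id_\pi\otimes\epsilon:\pi\pi\to\pi$. We claim that $\epsilon$ is a cokernel of $\Delta$. Clearly, $\epsilon\Delta=0$. In case (a), let $i$ be the kernel of $\epsilon$. Then, $\Delta(\id_\pi\otimes i)=i\,(\epsilon\otimes\id)$, and $\epsilon\otimes\id$ is an epimorphism. So the image of $\Delta$ is the kernel of $\epsilon$. In case (b), the claim follows from $\epsilon\iota=\id$ and $\id_\pi-\iota\epsilon=\Delta(\iota\otimes\id_\pi)$. These equalities show moreover that every additive functor preserves this cokernel. In both cases, it is therefore preserved by tensoring with an object and by $F(-\otimes\nu)$ for $\nu\in\calc_u$.

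We prove 1. If $f\otimes\id_\zeta=0$, then $f(\id_\lambda\otimes\epsilon)=(\id_{\lambda'}\otimes\epsilon)(f\otimes\id_\pi)=0$, so $f=0$. This gives uniqueness. For existence, put $f_0\coloneqq(\id_{\lambda'}\otimes\epsilon)(\tau_\zeta\otimes\id_{\bar\zeta}):\lambda\pi\to\lambda'$. For $\nu\in\calc_u$, we have $\bar\zeta\nu\in\calc_e$, and hence
\begin{equation}
\label{equation_descent}
f_0\otimes\id_\nu=(\id_{\lambda'}\otimes\epsilon\otimes\id_\nu)\tau_{\pi\nu}=\tau_\nu(\id_\lambda\otimes\epsilon\otimes\id_\nu).
\end{equation}
Take $\nu=\zeta$, tensor with $\id_{\bar\zeta}$, and compose with $\id_{\lambda'}\otimes\epsilon$. The result is $f_0(\id_\lambda\otimes\Delta)=0$. Thus, $f_0=f(\id_\lambda\otimes\epsilon)$ for some $f$. Cancelling the epimorphism $\id_\lambda\otimes\epsilon\otimes\id_\nu$ in \eqref{equation_descent}, we get $\tau_\nu=f\otimes\id_\nu$.

We prove 2. Put $\lambda_0\coloneqq F(\zeta)\bar\zeta$ and
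\begin{align*}
\theta_\nu&\coloneqq F(\epsilon\otimes\id_\nu)\,m_{\zeta,\bar\zeta\nu}:\lambda_0\nu\to F(\nu),\\
D&\coloneqq\theta_\zeta\otimes\id_{\bar\zeta}-\id_{\lambda_0}\otimes\epsilon:\lambda_0\pi\to\lambda_0 .
\end{align*}
By the naturality and associativity of $m$, the family $\theta$ is a module transformation, and
\begin{align*}
m_{\zeta,\bar\zeta\nu}(\theta_\zeta\otimes\id_{\bar\zeta\nu})&=F(\epsilon\otimes\id_{\pi\nu})\,m_{\zeta,\bar\zeta\pi\nu},\\
m_{\zeta,\bar\zeta\nu}(\id_{\lambda_0}\otimes\epsilon\otimes\id_\nu)&=F(\id_\pi\otimes\epsilon\otimes\id_\nu)\,m_{\zeta,\bar\zeta\pi\nu}.
\end{align*}
So $m$ identifies $D\otimes\id_\nu$ with $F(\Delta\otimes\id_\nu)$. By the claim, $\theta_\nu$ is a cokernel of $D\otimes\id_\nu$.

Next, $D$ has a cokernel $q:\lambda_0\to\lambda$ that is preserved by $-\otimes\nu$. This is clear in case (a). In case (b), put $p\coloneqq\id+D(\id_{\lambda_0}\otimes\iota)$. Since $\id_\pi+\Delta(\id_\pi\otimes\iota)=\iota\epsilon$, the isomorphisms $m$ identify $pD\otimes\id_\nu$ with $F(\iota\epsilon\Delta\otimes\id_\nu)=0$. Hence, $pD=0$ by 1. It follows that $p$ is idempotent, and that $fp=f$ whenever $fD=0$. So the retraction $q$ onto the image of $p$ is a cokernel of $D$, and every additive functor preserves it.

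Now $\theta_\nu$ and $q\otimes\id_\nu$ are cokernels of the same morphism. Thus, $\theta_\nu=\bar\theta_\nu(q\otimes\id_\nu)$ for a unique isomorphism $\bar\theta_\nu:\lambda\nu\to F(\nu)$. It is a module transformation because $\theta$ is one and the morphisms $q\otimes\id$ are epimorphisms.
\end{proof}
\end{lemma}

\begin{theorem}
\label{theorem_descent}
If $\calc$ is strongly graded, then $E:\ez\to\zc$ is an equivalence. If $\calc$ is a tensor category, then $E$ is an equivalence if and only if the grading is faithful.

\begin{proof}
By Lemma \ref{lemma_restriction}, we may work with families indexed by $\Gamma$. Let $(\lambda,\eta)\in\zc$ have degree $a=(h,t)$. For $s\in\Gamma$, define a module functor $F_s:\calc_s\to\calc_{(h\rhd_1s)t}$ by
\[
F_s(\nu)\coloneqq{}^h\nu\,\lambda,\qquad m_{\nu,\xi}\coloneqq\id\otimes\eta_\xi .
\]
Lemma \ref{lemma_descent} gives objects $L_s\in\calc_{\phi(s\cdot a)}$ and module isomorphisms $\theta^s_\nu:L_s\nu\to{}^h\nu\,\lambda$. We choose $L_e=\lambda$ and $\theta^e=\eta$. For $\mu\in\calc_u$, the isomorphisms $(\id\otimes\theta^s_\nu)^{-1}\theta^{us}_{\mu\nu}$ form a module transformation in $\nu\in\calc_s$. So there is a unique isomorphism $c_{s,\mu}:L_{us}\mu\to{}^{s\rhd_2h}\mu\,L_s$ with
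\begin{equation}
\label{equation_theta}
(\id\otimes\theta^s_\nu)(c_{s,\mu}\otimes\id_\nu)=\theta^{us}_{\mu\nu}\qquad(\nu\in\calc_s).
\end{equation}
By the uniqueness in Lemma \ref{lemma_descent}, $c_{s,\mu}$ is natural in $\mu$, and $c_{e,\xi}=\eta_\xi$ for $\xi\in\calc_e$. For $\mu'\in\calc_{u'}$, two applications of \eqref{equation_theta} give
\[
(\id\otimes\theta^s_\nu)(\id\otimes c_{s,\mu}\otimes\id_\nu)(c_{us,\mu'}\otimes\id_{\mu\nu})=\theta^{u'us}_{\mu'\mu\nu},
\]
so (E1) holds by uniqueness as well. We have found $L\in\ez_a$ with $E(L)=(\lambda,\eta)$.

Now let $L,L'\in\ez_a$ be arbitrary. By (E1), the maps $\theta^s_\nu\coloneqq c^L_{e,\nu}$ for $\nu\in\calc_s$ are module isomorphisms as above and satisfy \eqref{equation_theta}. The same holds for the maps $\theta'^s_\nu$ of $L'$. Let $f:E(L)\to E(L')$ be a morphism. Any lift of $f$ must satisfy
\[
\theta'^s_\nu(f_s\otimes\id_\nu)=(\id\otimes f)\theta^s_\nu\qquad(\nu\in\calc_s).
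\]
Since $\id\otimes f$ is a module transformation, this equation has a unique solution $f_s$ by Lemma \ref{lemma_descent}, and $f_e=f$. Tensor the two morphisms $c^{L'}_{s,\mu}(f_{us}\otimes\id)$ and $(\id\otimes f_s)c^L_{s,\mu}$ with $\id_\nu$, and compose them with $\id\otimes\theta'^s_\nu$. Both become $(\id\otimes f)\theta^{us}_{\mu\nu}$, so they are equal. Thus, $f$ has a unique lift, and $E$ is an equivalence.

Finally, let $\calc$ be a tensor category. If the grading is faithful, Example \ref{example_faithful} applies. Otherwise, $\Gamma_0\coloneqq\{u\mid\calc_u\ne0\}$ is a proper subgroup of $\Gamma$. Put $f_s\coloneqq0$ for $s\in\Gamma_0$ and $f_s\coloneqq\id_\one$ for $s\notin\Gamma_0$. This defines a nonzero endomorphism of the unit of $\ez$ with $E(f)=0$.
\end{proof}
\end{theorem}

\section{Equivariantization}
\label{section_equivariantization}

In this section, $\calc$ is strongly graded. We compare $\ez^H$ with the Drinfeld center $\rmz(\calc^G)$, whose half-braidings we write as $\tau_\mu:\lambda\mu\to\mu\lambda$. Both are described by the following category of Yetter--Drinfeld type.

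\begin{definition}
An object of $\caly$ is a finitely supported family $\lambda_a\in\calc_{\phi(a)}$, for $a\in K$, with isomorphisms
\[
r_g:{}^g\lambda_a\to\lambda_{g\cdot a},\qquad c_{a,\nu}:\lambda_{u\cdot a}\,\nu\to{}^{\psi(a)}\nu\,\lambda_a\qquad(g\in G,\ \nu\in\calc_u),
\]
the latter natural in $\nu$, such that
\begin{align}
r_{gg'}&=r_g\,{}^gr_{g'},\tag{Y1}\\
c_{a,\nu'\nu}&=(\id\otimes c_{a,\nu})(c_{u\cdot a,\nu'}\otimes\id),\tag{Y2}\\
c_{g\cdot a,{}^g\nu}(r_{u\rhd_2g}\otimes\id)&=(\id\otimes r_g)\,{}^gc_{a,\nu}.\tag{Y3}
\end{align}
A morphism is a family $f_a:\lambda_a\to\lambda'_a$ commuting with $r$ and $c$.
\end{definition}

An object of $\ez^H$ is a finitely supported family $L^a\in\ez_a$ with isomorphisms $\rho^a_y:{}^yL^a\to L^{y\cdot a}$ satisfying $\rho^a_{xy}=\rho^{y\cdot a}_x\,{}^x\rho^a_y$. Given such an object, put
\begin{equation}
\label{equation_data}
\begin{gathered}
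\lambda_a\coloneqq L^a_e,\qquad\kappa^a_x\coloneqq(\rho^a_x)_e:L^a_x\to\lambda_{x\cdot a},\\
r_g\coloneqq\kappa^a_g,\qquad c_{a,\nu}\coloneqq c^{L^a}_{e,\nu}((\kappa^a_u)^{-1}\otimes\id).
\end{gathered}
\end{equation}

\begin{lemma}
\label{lemma_first}
The formulas \eqref{equation_data} define an equivalence $\ez^H\simeq\caly$.

\begin{proof}
We first record three relations:
\begin{align}
(\rho^a_y)_x&=(\kappa^{y\cdot a}_x)^{-1}\kappa^a_{xy},\label{equation_k1}\\
\kappa^a_{gx}&=r_g\,{}^g\kappa^a_x,\label{equation_k2}\\
c_{x\cdot a,\nu}(\kappa^a_{ux}\otimes\id)&=(\id\otimes\kappa^a_x)\,c^{L^a}_{x,\nu}.\label{equation_k3}
\end{align}
The first is the component at $e$ of the condition on $\rho$. The second follows from the first and $(\rho^a_x)_g={}^g\kappa^a_x$. The third follows from the first and the fact that $\rho^a_x$ commutes with $c_{e,\nu}$.

For any data satisfying \eqref{equation_k2}, \eqref{equation_k3} and $L^a_{gx}={}^gL^a_x$, the axioms on the two sides correspond. Indeed, \eqref{equation_k3} makes (E1) at $(a,x)$ equivalent to (Y2) at $x\cdot a$. By \eqref{equation_zappa}, the two relations also give
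\begin{align*}
(\id\otimes\kappa^a_{gx})\,c^{L^a}_{gx,{}^g\nu}&=c_{gx\cdot a,{}^g\nu}(r_{u\rhd_2g}\otimes\id)({}^{u\rhd_2g}\kappa^a_{ux}\otimes\id),\\
(\id\otimes\kappa^a_{gx})\,{}^gc^{L^a}_{x,\nu}&=(\id\otimes r_g)\,{}^gc_{x\cdot a,\nu}\,({}^{u\rhd_2g}\kappa^a_{ux}\otimes\id).
\end{align*}
So (E2) at $(a,x)$ is equivalent to (Y3) at $x\cdot a$. Since (Y1) is a case of \eqref{equation_k2}, we obtain a functor $\ez^H\to\caly$ that sends a morphism $f$ to $\{f^a_e\}_a$.

A morphism $f$ of $\ez^H$ satisfies $f^a_x=(\kappa'^a_x)^{-1}f^{x\cdot a}_e\kappa^a_x$, so the functor is faithful. Conversely, start from a morphism of $\caly$ and define $f^a_x$ by this formula. Then, $f^a$ is a morphism of $\ez$ by \eqref{equation_k2} and \eqref{equation_k3}, and $f$ commutes with $\rho$ by \eqref{equation_k1}. So the functor is full.

Given an object of $\caly$, put $L^a_{gs}\coloneqq{}^g\lambda_{s\cdot a}$ and $\kappa^a_{gs}\coloneqq r_g$. Then, \eqref{equation_k2} holds by (Y1). Define $c^{L^a}$ by \eqref{equation_k3} and $\rho$ by \eqref{equation_k1}. By the correspondence of axioms, $L^a\in\ez_a$. Each $\rho^a_y$ is a morphism by \eqref{equation_k2} and \eqref{equation_k3}, and $\rho^a_{xy}=\rho^{y\cdot a}_x\,{}^x\rho^a_y$ is immediate from \eqref{equation_k1}. The formulas \eqref{equation_data} return the given object.

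It remains to see that $L^a=0$ for almost all $a$. If $\lambda_a=0$, then $\lambda_{g\cdot a}=0$ for $g\in G$. Also, $\lambda_{u\cdot a}\nu=0$ for all $\nu\in\calc_u$, so $\lambda_{u\cdot a}=0$ by Lemma \ref{lemma_descent}. Thus, $\lambda$ vanishes on the $H$-orbit of $a$, and $L^a=0$.
\end{proof}
\end{lemma}

The next lemma is a special case of a standard fact about modules over a monad, see \cite[Section 1]{BV07}. Its use in computing centers follows \cite{BV12}.

\begin{lemma}
\label{lemma_expansion}
Let $G$ be finite and let $\Phi,\Psi:\calc\to\calc$ be additive functors. Every family of morphisms $\tau_\mu:\Phi(\mu)\to\Psi(\mu)$ of $\calc$ that is natural in $\mu\in\calc^G$ has a unique expansion
\[
\tau_\mu=\sum_{h\in G}\Psi(r^\mu_h)\,\alpha^h_\mu,
\]
where the \emph{coefficients} $\alpha^h_\nu:\Phi(\nu)\to\Psi({}^h\nu)$ are natural in $\nu\in\calc$. The analogous statement holds for biadditive functors.

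\begin{proof}
Let $I(\nu)\coloneqq\bigoplus_h{}^h\nu$, with the equivariant structure that permutes the summands. Let $j:\nu\to I(\nu)$ be the inclusion of the summand at $e$. Then, $r_h\,{}^hj$ is the inclusion of the summand at $h$. So the $\alpha^h_\nu$ must be the components of $\tau_{I(\nu)}\Phi(j)$. Define them in this way. For $\mu\in\calc^G$, the morphism $R\coloneqq(r^\mu_h)_h:I(\mu)\to\mu$ is equivariant and $Rj=\id$. Hence, $\tau_\mu=\Psi(R)\tau_{I(\mu)}\Phi(j)$, which is the expansion. For two variables, use $I$, $j$ and $R$ in each of them.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lemma_second}
If $G$ is finite, there is an equivalence $\caly\simeq\rmz(\calc^G)$. It sends an object to $\lambda\coloneqq\bigoplus_a\lambda_a$, with the equivariant structure $r$ and the half-braiding
\begin{equation}
\label{equation_half}
\tau_\mu=(r^\mu_{\psi(a)}\otimes\id)\,c_{a,\mu_u}\quad\text{on }\lambda_{u\cdot a}\,\mu_u .
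\end{equation}

\begin{proof}
Fix $(\lambda,r)\in\calc^G$. Let $\tau_\mu:\lambda\mu\to\mu\lambda$ be morphisms of $\calc$, natural in $\mu\in\calc^G$, with coefficients $\alpha^h_\nu:\lambda\nu\to{}^h\nu\,\lambda$. Let $q_t$ be the projection of $\lambda$ onto its part of degree $t\in\Gamma$, and put $\alpha_\nu^{(h,t)}\coloneqq(\id\otimes q_t)\alpha^h_\nu$. We translate the axioms for a half-braiding one at a time.

First, $\tau_\one=\id$ means $\sum_hp_h=\id$, where $p_h\coloneqq\alpha^h_\one$. By \eqref{equation_equivariant_product} and Lemma \ref{lemma_expansion} in two variables, the equality $\tau_{\mu'\mu}=(\id\otimes\tau_\mu)(\tau_{\mu'}\otimes\id)$ is equivalent to
\begin{equation}
\label{equation_multiplicative}
(\id\otimes\alpha^h_\nu)(\alpha^k_{\nu'}\otimes\id)=
\begin{cases}\alpha^h_{\nu'\nu}&\text{if }k=u\rhd_2h,\\0&\text{otherwise}\end{cases}
\qquad(\nu\in\calc_u).
\end{equation}
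Suppose these conditions hold. Taking $\nu=\nu'=\one$, we see that the $p_h$ are orthogonal idempotents. They commute with the $q_t$, so the idempotents $p_{(h,t)}\coloneqq q_tp_h$ give a decomposition $\lambda=\bigoplus_{a\in K}\lambda_a$. Taking only one of $\nu,\nu'$ to be $\one$, we get
\[
\alpha^h_\nu=(\id\otimes p_h)\,\alpha^h_\nu\,(p_{u\rhd_2h}\otimes\id)\qquad(\nu\in\calc_u).
\]
Comparing $\Gamma$-degrees and using \eqref{equation_explicit}, we conclude that $\alpha^a_\nu$ is a morphism $c_{a,\nu}:\lambda_{u\cdot a}\nu\to{}^{\psi(a)}\nu\,\lambda_a$, extended by zero. For coefficients of this form, \eqref{equation_multiplicative} is (Y2), and $\tau$ is given by \eqref{equation_half}. Thus, unital multiplicative families $\tau$ correspond exactly to decompositions of $\lambda$ with natural morphisms $c$ satisfying (Y2) and $c_{a,\one}=\id$.

Second, by \eqref{equation_half}, $\tau_\mu$ is the direct sum of the $c_{a,\mu_u}$ followed by an isomorphism. Every $\nu\in\calc$ is a direct summand of $I(\nu)$. Hence, all $\tau_\mu$ are invertible if and only if all $c_{a,\nu}$ are.

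Third, $\tau_\mu$ is a morphism of $\calc^G$ if and only if $\tau_\mu r_g^{\lambda\mu}=r_g^{\mu\lambda}\,{}^g\tau_\mu$ for all $g\in G$. On ${}^g(\lambda\mu_u)$, the two sides are
\[
\sum_{k\in G}(r^\mu_{kg}\otimes\id)\,\alpha^k_{{}^g\mu_u}(r_{u\rhd_2g}\otimes\id)
\qquad\text{and}\qquad
\sum_{a=(h,t)}(r^\mu_{(t\rhd_2g)h}\otimes r_g)\,{}^g\alpha^a_{\mu_u}.
\]
Recall that $(t\rhd_2g)h=\psi(g\cdot a)g$. Comparing coefficients, the condition becomes
\begin{equation}
\label{equation_equivariance}
\alpha^k_{{}^g\nu}(r_{u\rhd_2g}\otimes\id)=\sum_{a:\ \psi(g\cdot a)=k}(\id\otimes r_g)\,{}^g\alpha^a_\nu\qquad(\nu\in\calc_u,\ g,k\in G).
\end{equation}
For $\nu=\one$, this says that $r_g$ maps ${}^g\lambda_a$ into the image of $p_{\psi(g\cdot a)}$. By $\Gamma$-degrees, it then maps ${}^g\lambda_a$ into $\lambda_{g\cdot a}$, necessarily isomorphically. Once this holds, the restriction of \eqref{equation_equivariance} to ${}^g(\lambda_{u\cdot a}\nu)$ is (Y3) for $k=\psi(g\cdot a)$, and both sides vanish for other $k$.

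Therefore, \eqref{equation_half} defines objects of $\rmz(\calc^G)$, and every object arises in this way. Finally, a morphism of $\calc^G$ commutes with half-braidings if and only if it commutes with their coefficients. This means that it preserves the decompositions (take $\nu=\one$) and commutes with $c$.
\end{proof}
\end{lemma}

\begin{theorem}
\label{theorem_equivariantization}
If $\calc$ is strongly graded and $G$ is finite, then $\ez^H\simeq\rmz(\calc^G)$ as braided monoidal categories.

\begin{proof}
Lemmas \ref{lemma_first} and \ref{lemma_second} give an equivalence of categories. Let $L,M\in\ez^H$ have images $\lambda=\bigoplus_a\lambda_a$ and $\mu=\bigoplus_b\mu_b$. Since $(L^aM^b)_e=\lambda_a\mu_b$, the image of $LM$ has the underlying object $\lambda\mu$. We check that this identification respects all structures.

Put $a=(h,t)$ and $b=(k,v)$. By \eqref{equation_equivariant_product} for $(H,K)$, we have $\kappa^{LM}_x=\kappa^L_{b*x}\otimes\kappa^M_x$ on $(L^aM^b)_x$. For $x=g\in G$, we have $b*g=v\rhd_2g$, so the equivariant structure is that of the product in $\calc^G$. For $x=u\in\Gamma$, we have $b*u=k\rhd_1u$. So the isomorphism $c_{ab,\nu}$ attached to $LM$ by \eqref{equation_data} is, on the summand coming from $L^aM^b$,
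\[
(c^\lambda_{a,{}^k\nu}\otimes\id)(\id\otimes c^\mu_{b,\nu}).
\]
For $\omega\in\calc^G$, we have $r^\omega_{hk}=r^\omega_h\,{}^hr^\omega_k$. By \eqref{equation_half} and the naturality of $c^\lambda$, the half-braiding attached to $LM$ is then $(\tau^\lambda_\omega\otimes\id)(\id\otimes\tau^\mu_\omega)$. The unit is clearly preserved. Thus, the equivalence is monoidal.

The component at $e$ of \eqref{equation_equivariant_braiding} for $L^a$ and $M^b$ reads
\[
\sigma_e(\kappa^a_v\otimes\id)=(r^\mu_h\otimes\id)\,c^{L^a}_{e,\mu_b}.
\]
Hence, $\sigma_e=(r^\mu_h\otimes\id)c^\lambda_{a,\mu_b}$ on $\lambda_{v\cdot a}\mu_b$. This is $\tau^\lambda_\mu$, the braiding of $\rmz(\calc^G)$.
\end{proof}
\end{theorem}

\section{Braiding on the crossed center}
\label{section_center}

In this section, we treat pivotal structures and then collect our results. We use the fact that $\zc$ is rigid whenever $\calc$ is rigid \cite[Lemma 4.4]{Oik24}.

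\begin{lemma}
\label{lemma_pivotal}
If $\calc$ is strongly graded and crossed pivotal, then $\ez$ is $(H,K)$-crossed pivotal, with $(\delta_L)_x\coloneqq\delta_{L_x}$.

\begin{proof}
By Theorem \ref{theorem_descent}, $\ez$ is rigid. Let $L\in\ez_a$. The components of the conjugate equations show that $\ev_x:(L^\vee)_{a*x}L_x\to\one$ exhibits $(L^\vee)_{a*x}$ as a left dual of $L_x$. Hence, $(L^{\vee\vee})_x$ is a double dual of $L_x$, and $\delta_{L_x}$ is taken with respect to these duals. Since $\ev_{gx}={}^g\ev_x$ and $\calc$ is crossed pivotal, $\delta_{L_{gx}}={}^g\delta_{L_x}$.

Let $\nu\in\calc_u$. Put $h\coloneqq\psi(x\cdot a)$, $\omega\coloneqq{}^h\nu$, $x'\coloneqq a*x$ and $x''\coloneqq a*ux=(h\rhd_1u)x'$. Take the dual of $\omega$ with $\ev_\omega={}^h\ev_\nu$. Because $\ev:L^\vee L\to\one$ is a morphism of $\ez$,
\[
\ev_{ux}\otimes\id_\nu=(\id_\nu\otimes\ev_x)(c^{L^\vee}_{x',\omega}\otimes\id)(\id\otimes c^L_{x,\nu}).
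\]
We use this equality, then (E1), and then the naturality of $c^{L^\vee}$ with respect to $\ev_\omega$. Noting that $\psi(x'\cdot a^{-1})=h^{-1}$, we obtain
\begin{align*}
\ev_\nu(\id\otimes\ev_{ux}\otimes\id)(c^{L^\vee}_{x'',\omega^\vee}\otimes\id)
&=(\ev_\nu\otimes\ev_x)(c^{L^\vee}_{x',\omega^\vee\omega}\otimes\id)(\id\otimes c^L_{x,\nu})\\
&=\ev_x(\id\otimes\ev_\omega\otimes\id)(\id\otimes c^L_{x,\nu}).
\end{align*}
This says that $c^{L^\vee}_{x'',\omega^\vee}=(c^L_{x,\nu})^\vee$. Applying the same fact to $L^\vee$, we get $c^{L^{\vee\vee}}_{x,\nu^{\vee\vee}}=(c^L_{x,\nu})^{\vee\vee}$. Since $\delta$ is natural and monoidal,
\begin{align*}
({}^h\delta_\nu\otimes\id)\,c^{L^{\vee\vee}}_{x,\nu}(\delta_{L_{ux}}\otimes\id)
&=(c^L_{x,\nu})^{\vee\vee}(\delta_{L_{ux}}\otimes\delta_\nu)\\
&=(\delta_{{}^h\nu}\otimes\delta_{L_x})\,c^L_{x,\nu}.
\end{align*}
Cancelling ${}^h\delta_\nu=\delta_{{}^h\nu}$, we see that $\delta_L$ is a morphism of $\ez$. Double duals of morphisms and evaluations of products are computed on components, so $\delta_L$ is natural and monoidal in $L$. Finally, $({}^y\ev)_x=\ev_{xy}$, and therefore both ${}^y\delta_L$ and $\delta_{{}^yL}$ have the components $\delta_{L_{xy}}$.
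\end{proof}
\end{lemma}

We arrive at our main result.

\begin{theorem}
\label{theorem_main}
Let $(G,\Gamma)$ be a matched pair of arbitrary groups. Let $\calc$ be a faithfully graded $(G,\Gamma)$-crossed tensor category over any field or, more generally, a strongly graded $(G,\Gamma)$-crossed monoidal category.
\begin{enumerate}
\item The crossed center $\zc$ is a $(G\bowtie\Gamma,G\times\Gamma)$-braided monoidal category.
\item If $\calc$ is a tensor category, then so is $\zc$. If $\calc$ is crossed pivotal, then so is $\zc$.
\item If $G$ is finite, there is a braided monoidal equivalence $\zc^{G\bowtie\Gamma}\simeq\rmz(\calc^G)$.
\item Give the objects $\mu$ of degree $(k,v)$ the new degree $k^{-1}v\in G\bowtie\Gamma$, and put $\lambda\odot\mu\coloneqq{}^k\lambda\,\mu$. Then, $(\zc,\odot)$ is $G\bowtie\Gamma$-braided in the sense of Turaev.
\end{enumerate}

\begin{proof}
By Example \ref{example_faithful}, $\calc$ is strongly graded in either case. By Theorem \ref{theorem_descent}, $E$ is a $K$-graded monoidal equivalence. We transport the crossed structure of Theorem \ref{theorem_extended} along $E$ by Theorem \ref{theorem_strict}. Since $E$ is then a crossed equivalence, the braiding is transported as well. This proves 1. Statements 3 and 4 follow from Theorem \ref{theorem_equivariantization} and Proposition \ref{proposition_turaev}, and the pivotal part of 2 follows from Lemma \ref{lemma_pivotal}.

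Let $\calc$ be a tensor category. Its product is biexact, so the kernel and cokernel in $\calc$ of a morphism of $\zc$ inherit isomorphisms $\eta$. Hence, each component of $\zc$ is abelian and has an exact faithful linear functor to $\calc$. In particular, $\zc$ is locally finite and $\operatorname{End}(\one)=\Bbbk$. It is rigid, and its product and the action are linear by construction.
\end{proof}
\end{theorem}

\begin{remark}
By (E2), an element $g\in G$ sends $(\lambda,\eta)$ to $({}^g\lambda,\{{}^g\eta_{{}^{g^{-1}}\xi}\}_\xi)$, as in \cite[Lemma 4.5]{Oik24}. Suppose that $\calc$ is pivotal and non-singular. Take $\zeta\in\calc_s$ of nonzero dimension, $\bar\zeta=\zeta^\vee$, and the normalized coevaluation as $\iota$. Then, the idempotent $p$ in the proof of Lemma \ref{lemma_descent}, applied to $F_s$, is the one used in \cite[Lemma 4.6]{Oik24}. So the two constructions give ${}^s\lambda$ the same underlying object in this case.
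\end{remark}

We close with an example that is not covered by \cite{Oik24}, and two examples showing that the remaining hypotheses cannot be dropped.

\begin{example}
The complex Lie superalgebra $\mathfrak{gl}(1|1)$ has an even basis $n,z$ and an odd basis $f_+,f_-$. Its nonzero brackets are given by $[n,f_\pm]=\pm f_\pm$ and $[f_+,f_-]=z$. Let $\calc$ be the tensor category of its finite-dimensional supermodules, with even morphisms. It is faithfully graded by $\Gamma=\mathbb{C}$ through the generalized eigenvalues of $z$. Any subgroup $G\subset\mathbb{C}^\times$ acts on $\calc$ through the automorphisms that multiply $f_+$ and $z$ by $g$ and fix $f_-$ and $n$. This makes $\calc$ crossed pivotal, with $g\rhd_1s=gs$ and $\rhd_2$ trivial.

Since $z$ is a bracket, its supertrace vanishes. Hence, every object of degree $s\neq0$ has dimension zero. The category $\calc$ is not finite either. Nevertheless, Theorem \ref{theorem_main} shows that $\zc$ is a $(G\ltimes\mathbb{C},G\times\mathbb{C})$-braided pivotal tensor category. For finite $G$, its equivariantization is $\rmz(\calc^G)$.
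\end{example}

\begin{example}
Statement 1 can fail if the grading is not faithful. Let $G$ be trivial, let $\Gamma_0$ be a non-normal subgroup of $\Gamma$, and regard $\calc=\mathrm{Vec}_{\Gamma_0}$ as $\Gamma$-graded. Then, $\zc\simeq\calc$. A crossed structure would give equivalences $\calc_t\simeq\calc_{sts^{-1}}$ for all $s,t\in\Gamma$, which is impossible.
\end{example}

\begin{example}
Statement 3 can fail if $G$ is infinite. Let $\Gamma$ be trivial and let $G=\mathbb{Z}$ act trivially on $\calc=\mathrm{Vec}_{\mathbb{C}}$. An object of $\zc^G$ is a finite-dimensional $\mathbb{Z}$-graded vector space with a graded automorphism, so there are $2^{\aleph_0}$ isomorphism classes. An object of $\calc^G$ is a finite-dimensional vector space with an automorphism. For each endomorphism $\chi$ of the abstract group $\mathbb{C}^\times$, multiplication by $\chi(w)$ on the generalized $w$-eigenspaces defines a half-braiding on the unit of $\calc^G$. This gives $2^{2^{\aleph_0}}$ pairwise non-isomorphic objects of $\rmz(\calc^G)$.
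\end{example}

\end{document}
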